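\documentclass[12pt]{article}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rf}[1]{\mbox{(\ref{#1})}}
\newcommand{\Area}{{\rm Area}}
\newcommand{\Ric}{{\rm Ric}}
\renewcommand{\Re}{{\rm Re}\,}
\begin{document}

\title{Area minimization and topology of marginally trapped surfaces in Lorentzian four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A four dimensional Lorentzian manifold satisfies the Null Convergence Condition if and only if its space-like zero mean curvature surfaces locally minimize area among immersed marginally trapped surfaces with the same boundary data and no smaller Euler characteristic. In Lorentz-Minkowski space the inequality is global for spherical graphs. The topological restriction is sharp: one extra handle can lower the area, and when the genus is free the infimum of the area is zero.
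\end{abstract}

A small piece of a minimal surface in a Riemannian manifold has least area among the surfaces which span its boundary, whatever their topology. This fails for a space-like zero mean curvature surface in a Lorentzian four-manifold, whose area can always be lowered by wrinkling it in a time-like direction. One may hope to recover a minimum by admitting as competitors only marginally trapped surfaces, whose mean curvature vector points in a null direction.

Al\'{\i}as and Palmer \cite{AP} showed that, under the Null Convergence Condition, the second variation through such surfaces is non negative on small domains. Palmer \cite{P} then obtained an actual inequality in ${\bf R}^4_1$. He proved that a zero mean curvature surface whose null Gauss map is injective, with image $\Omega\subset S^2$, minimizes area among the marginally trapped surfaces which are graphs over the same $\Omega$ and have the same boundary values. This applies near points of non zero curvature. He asked whether there is an analogue in other Lorentzian four-manifolds, and in de Sitter space in particular.

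We answer this question by showing that local minimization is equivalent to the Null Convergence Condition. No assumption is made on the curvature of the surface, and the competitors need not be graphs, embedded, or $C^1$ close to it. The graph hypothesis on the competitor is also removed from the global theorem of \cite{P}. In both results it is replaced by a bound on the Euler characteristic. It is natural to expect that this bound, too, is superfluous, as it is in the Riemannian case. We prove that it is not. Any marginally trapped surface in ${\bf R}^4_1$ with non constant Gauss map can be altered in its interior so that its area becomes arbitrarily small.

Our local proof starts from an idea of Wall \cite{W}, who compares extremal surfaces by projecting one of them along null geodesics to a slice in which the other minimizes area. The projection also underlies the representation formulas of Anciaux and Godoy \cite{AG}, and the infinitesimal fact that it does not increase the area of a marginally trapped surface is the subject of \cite{K}. Wall's argument depends on the causal position of the surfaces, since geodesics are discarded when they cross or focus. For an arbitrary immersion we must follow the geodesics through their caustics, and the new point is that the resulting error can be absorbed in a topological term. The counterexamples use the support function of Blaschke \cite{B} and Palmer \cite{P}, in the isotropic coordinates of \cite{PGM}. Rotational marginally trapped surfaces, which we use as necks, were classified and glued in \cite{HO}.

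\section{Main results}

All surfaces are smooth, compact and immersed, and may be disconnected. A {\it marginally trapped surface} in a Lorentzian four-manifold $M$ is a space-like immersion $Y:\Sigma\rightarrow M$, together with a field of null normal lines ${\bf R}\xi$, such that ${\vec H}\cdot\xi\equiv0$. As in \cite{P}, the null direction is part of the data, and ${\vec H}$ may vanish. A zero mean curvature surface is always space-like and equipped with one of its two null normal directions. The null Weingarten map $L$ is defined by $\nabla_v\xi\equiv dY(Lv)$ modulo $\xi$. It is symmetric and trace free, and we write its eigenvalues as $\pm\lambda$ with $\lambda\ge0$.

We say that $Y:\Sigma'\rightarrow M$ has the {\it same boundary data} as $X:\Sigma\rightarrow M$ if $\partial\Sigma'$ can be identified with $\partial\Sigma$ so that, along the boundary, $Y=X$, the null directions agree, and the outward unit conormals agree modulo $\xi$. In ${\bf R}^4_1$ we normalize $\xi=(\nu,1)$ and call $\nu:\Sigma\rightarrow S^2$ the {\it Gauss map}. The surface is a {\it spherical graph} if $\nu$ is an embedding. The surfaces compared in \cite{P} have the same boundary data in our sense. The Euler characteristic is denoted by $\chi$.

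\begin{theorem}
\label{T1}
For a Lorentzian four-manifold $M$ the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] The Null Convergence Condition holds: $\Ric(\xi,\xi)\ge0$ for all null $\xi$.
\item[{\rm (b)}] Every interior point $p$ of every embedded zero mean curvature surface $X\subset M$ has a neighborhood $U\subset M$ such that
$$\Area[D]\le\Area[Y]$$
for each smooth compact domain $D\subset X\cap U$ and each marginally trapped surface $Y:\Sigma'\rightarrow U$ with the same boundary data as $D$ and with $\chi(\Sigma')\ge\chi(D)$.
\end{itemize}
If $M={\bf R}^4_1$, then {\rm (b)} holds without the requirement that $Y$ lie in $U$.
\end{theorem}
{\it Remark.} Every Einstein manifold satisfies (a), so de Sitter space is included. When $D$ is a disc, all immersed marginally trapped discs in $U$ with its boundary data are admitted.

\begin{theorem}
\label{T2}
Let $X:\Sigma\rightarrow{\bf R}^4_1$ be a connected zero mean curvature surface with non constant Gauss map. Let $Y:\Sigma'\rightarrow{\bf R}^4_1$ be marginally trapped with the same boundary data. Assume that either
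\begin{itemize}
\item[{\rm (i)}] $\Sigma'=\Sigma$, $Y=X$ on $\partial\Sigma$, and the two Gauss maps coincide, or
\item[{\rm (ii)}] $X$ is a spherical graph and $\chi(\Sigma')\ge\chi(\Sigma)$.
\end{itemize}
In case {\rm (ii)}, $Y$ can be reparameterized so that {\rm (i)} holds. In case {\rm (i)},
\begin{equation}
\label{excess}
\Area[Y]-\Area[X]=\frac12\int_\Sigma|d(Y-X)|^2\:dA_X\:.
\end{equation}
The integrand is non negative, and vanishes identically only if $Y=X$.
\end{theorem}

\begin{theorem}
\label{T3}
Let $X$ be a connected marginally trapped surface in ${\bf R}^4_1$ with non constant Gauss map, for example a connected zero mean curvature spherical graph.
\begin{itemize}
\item[{\rm (a)}] There are marginally trapped surfaces of arbitrarily small area which coincide with $X$ near the boundary.
\item[{\rm (b)}] There is an absolute constant $N$ with the following property. If $p$ is an interior point with $d\nu_p\ne0$ and $U$ is a neighborhood of $X(p)$, then the area can be lowered by replacing a small disc about $p$ with a marginally trapped surface of genus $N$ contained in $U$.
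\item[{\rm (c)}] If $X$ is a suitable disc in Enneper's surface, which is a zero mean curvature spherical graph, then some marginally trapped surface of genus one coincides with $X$ near the boundary and has smaller area.
\end{itemize}
\end{theorem}
{\it Remark.} Thus the condition on $\chi$ cannot be removed from Theorem \ref{T1}, and cannot be relaxed by even one handle in Theorem \ref{T2}. We will see at the end that the injectivity of the Gauss map of $X$ is also needed in (ii). All of these examples are smooth space-like immersions without branch points.\\[4mm]
We prove the first two theorems in this section, after four lemmas.

\begin{lemma}
\label{deg}
Let $\Sigma,\Sigma'$ be surfaces with identified boundaries, and let $\nu:\Sigma\rightarrow S^2$, $\nu':\Sigma'\rightarrow S^2$ agree there. Orient the surfaces by bundle isomorphisms $I:T\Sigma\rightarrow\nu^*TS^2$ and $I':T\Sigma'\rightarrow\nu'^*TS^2$. Assume that $I=I'$ on $T\partial\Sigma$, and that $I(n)=I'(n')$ for some outward fields $n,n'$ along the boundary. Then every two-form $\sigma$ on $S^2$ satisfies
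$$\int_{\Sigma'}\nu'^*\sigma-\int_\Sigma\nu^*\sigma=\frac{\chi(\Sigma')-\chi(\Sigma)}{2}\int_{S^2}\sigma\:.$$
\end{lemma}
{\it Proof.} Glue $\Sigma'$ to $\Sigma$ with its orientation reversed. The two maps define a map of some degree $d$ from a closed oriented surface to $S^2$. The left side is $d\int\sigma$, and the pullback of $TS^2$ has Euler number $2d$. Extend $n,n'$ to vector fields with non degenerate zeros. Their images under $I,I'$ form a section of this pullback, whose index sum is $\chi(\Sigma')-\chi(\Sigma)$ by the Poincar\'e-Hopf theorem. {\bf q.e.d.}

\begin{lemma}
\label{gauss}
Let $X:\Sigma\rightarrow{\bf R}^4_1$ and $Y:\Sigma'\rightarrow{\bf R}^4_1$ be marginally trapped with the same boundary data. Their Gauss maps are weakly conformal, and for almost every $a\in S^2$
\begin{equation}
\label{count}
\#\nu_Y^{-1}(a)-\#\nu_X^{-1}(a)=\frac{\chi(\Sigma)-\chi(\Sigma')}{2}\:.
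\end{equation}
A component on which the Gauss map is constant has non empty boundary. If $\chi(\Sigma')\ge\chi(\Sigma)$, then $\nu_Y(\Sigma')\subset\nu_X(\Sigma)$.
\end{lemma}
{\it Proof.} Define the isometry $I:T\Sigma'\rightarrow\nu^*TS^2$ by $dY(v)\equiv(I(v),0)$ modulo $\xi$, and do the same for $X$. Then $d\nu=I\circ L$. Since $L$ is symmetric and trace free, $\nu$ is antiholomorphic; this is the conformality observed in \cite{P}. Each regular point counts negatively, so \rf{count} follows from Lemma \ref{deg} with $\sigma$ supported near $a$.

A component with constant Gauss map lies in a null hyperplane. Projection along $\xi$ maps it locally diffeomorphically to a plane, so it has boundary. For such a component of $\Sigma'$ the constant value therefore lies in $\nu_X(\partial\Sigma)$. On the interior of any other component $\nu_Y$ is an open map. If it took a value outside the compact set $\nu_X(\Sigma)$, the left side of \rf{count} would be positive on a set of positive measure. {\bf q.e.d.}\\[4mm]
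Now let $X\subset M$ and $p$ be as in Theorem \ref{T1}. Near $p$ choose a space-like hypersurface $S$ containing $X$, with unit normal $e_0$. The null direction of $X$ is spanned by $e_0+n$, where $n$ is a unit normal of $X$ in $S$. Since ${\vec H}=0$, the surface $X$ is minimal in $S$. The next lemma is the usual local calibration.

\begin{lemma}
\label{cal}
Near $p$ there are an exact two-form $\omega$ and an orthonormal frame $e_1,e_2,e_3$ on $S$ such that $\omega=\rho\,e^1\wedge e^2$ with $0<\rho\le1$, and such that $\rho=1$ and $e_3=n$ along $X$.
\end{lemma}
{\it Proof.} Use Fermi coordinates $(x,r)$ about $X$ in $S$. Write the area form of $X$ as $d\alpha$ with $\alpha(p)=0$. By minimality, $|d\alpha|^2\le1+Cr^2$ for some $C>0$. The form $\omega:=d((1-Cr^2)\alpha)$ satisfies
$$|\omega|^2\le(1-Cr^2)^2(1+Cr^2)+4C^2r^2|\alpha|^2\:,$$
which is at most $1$ near $p$. Let $e_3$ span the kernel of $\omega$. {\bf q.e.d.}\\[4mm]
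Let $\delta>0$. If $U$ is a small enough neighborhood of $p$, then every null line at a point $q\in U$ is tangent to a geodesic $\gamma$ with
$$\gamma(0)\in S,\qquad\gamma'(0)=e_0+\sum\nu_ie_i,\qquad\nu\in S^2,\qquad\gamma(s_0)=q,\qquad|s_0|\le\delta\:.$$
By the implicit function theorem, $\gamma(0)$, $\nu$ and $s_0$ depend smoothly on the null line, and $s_0=0$ if $q\in S$. These segments stay in a fixed compact set, so the constants below are independent of $\delta$ and of the surface $Y$.

Given a marginally trapped $Y:\Sigma'\rightarrow U$, apply this to its null normals and take $\xi=\gamma'(s_0)$. We obtain smooth maps
$$\Phi:=\gamma(0):\Sigma'\rightarrow S\:,\qquad\nu:\Sigma'\rightarrow S^2\:.$$
Parallel transport along $\gamma$ identifies the tangent plane of $Y$ with $\gamma'^\perp/\gamma'$. At $s=0$ this quotient is the plane $\nu^\perp\subset TS$, which the frame identifies with $T_\nu S^2$. This defines an isometry $I:T\Sigma'\rightarrow\nu^*TS^2$, and we orient $\Sigma'$ by it.

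\begin{lemma}
\label{jac}
The differential $d\Phi$ takes values in $\nu^\perp$. If the Null Convergence Condition holds and $\delta$ is small, then the determinants $J_1$ of $I^{-1}d\Phi$ and $J_2$ of $I^{-1}d\nu$ satisfy
$$-2\delta^2\lambda^2\le J_1\le1\:,\qquad J_2\le C-\lambda^2/2\:.$$
\end{lemma}
{\it Proof.} Differentiating the family of geodesics in the direction $v\in T\Sigma'$ gives a Jacobi field $V$. The product $V\cdot\gamma'$ is constant because all the geodesics are null. It is zero because $V(s_0)\equiv dY(v)$ modulo $\xi$. In particular $d\Phi(v)=V(0)\in\nu^\perp$. With the identifications above, $V(s)=P(s)v$ modulo $\gamma'$, where
$$P''=-RP\:,\qquad P(s_0)={\rm Id}\:,\qquad P'(s_0)=L\:.$$
Here $R(s)$ is symmetric and bounded, with trace $\Ric(\gamma',\gamma')$. Put $m=|s-s_0|\lambda$. For $s$ between $0$ and $s_0$ we have
$$P={\rm Id}+(s-s_0)L+O(\delta^2(1+m))\:,\qquad P'=L+O(\delta+\delta^2\lambda)\:,$$
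and hence
\begin{equation}
\label{det}
\det P=1-m^2+O(\delta^2(1+m)^2)\:.
\end{equation}
Since $J_1=\det P(0)$, this gives $J_1\ge-2m(0)^2\ge-2\delta^2\lambda^2$ for small $\delta$. It also gives $J_1\le1$ when $m(0)\ge1/2$.

If $m(0)\le1/2$, then \rf{det} shows that $\det P>0$ on the whole segment. The matrix $\Theta=P'P^{-1}$ is symmetric, and $\theta={\rm tr}\,\Theta=(\log\det P)'$ obeys the Raychaudhuri equation
\begin{equation}
\label{ray}
\theta'=-{\rm tr}\,\Theta^2-\Ric(\gamma',\gamma')\:.
\end{equation}
Thus $\log\det P$ is concave. It vanishes with its derivative at $s_0$, so again $J_1\le1$.

Finally, $V'(0)$ is the covariant derivative of $e_0+\sum\nu_ie_i$ in the direction $v$. It equals $\sum d\nu_i(v)e_i+O(|d\Phi(v)|)$. Therefore $I^{-1}d\nu=L+O(1+\delta\lambda)$ and
$$J_2=-\lambda^2+O((1+\delta\lambda)(1+\lambda))\le C-\lambda^2/2\:.$$
{\bf q.e.d.}\\[4mm]
{\it Proof of Theorem \ref{T1}.} Assume (a). Take $\delta$ as in Lemma \ref{jac}, with $4\delta^2C\le1/2$. Let $f:S^2\rightarrow[0,1]$ be smooth, equal to $1$ where $\nu_3\le0$ and to $0$ where $\nu_3\ge1/2$. Let $\sigma$ be $f$ times the area form of $S^2$. Then
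$$\Phi^*\omega+4\delta^2\nu^*\sigma=\bigl(\rho\nu_3J_1+4\delta^2f(\nu)J_2\bigr)\,dA_Y\:.$$
We claim that the coefficient on the right is at most $1$. Where $\nu_3\ge1/2$ it equals $\rho\nu_3J_1\le1$. Where $0\le\nu_3\le1/2$ it is at most $1/2+4\delta^2C\le1$. Where $\nu_3\le0$ it is at most
$$2\delta^2\lambda^2+4\delta^2(C-\lambda^2/2)\le1/2\:.$$
This proves the claim.

Suppose that $Y$ has the same boundary data as $D$. Then $\Phi$ is the identity on the boundary, so $\int\Phi^*\omega=\Area[D]$ by Stokes' theorem. For the surface $D$ itself $\nu\equiv(0,0,1)$, so the pullback of $\sigma$ vanishes. Lemma \ref{deg} now gives
$$\Area[Y]\ge\Area[D]+2\delta^2\bigl(\chi(\Sigma')-\chi(D)\bigr)\int_{S^2}\sigma\:,$$
and (b) follows.

Conversely, suppose that $\Ric(\xi_0,\xi_0)<0$ for a null vector $\xi_0$. In normal coordinates at its base point, dilated by $1/r$, the metric differs from the flat one by $O(r^2)$ in each $C^k$ norm on bounded sets. At a flat unit disc orthogonal to $\xi_0$, the linearization of the equation ${\vec H}=0$ is the Laplacian. The implicit function theorem gives a zero mean curvature graph over this disc with $C^{2,\alpha}$ norm $O(r^2)$. In the original scale its second fundamental form is $O(r)$. For small $r$ we thus have a zero mean curvature surface $X$ on which
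$${\rm tr}\,L^2+\Ric(\xi,\xi)<0\:.$$

Let $D\subset X$ be any disc. The second variation of area along $\varphi$ times a unit time-like normal is $-\int|\nabla\varphi|^2+O(\int\varphi^2)$. This is negative for a suitable $\varphi$ compactly supported in the interior of $D$. Hence there are discs $D_\epsilon$ of smaller area which converge smoothly to $D$ and equal $D$ near the boundary.

Let $\theta_\epsilon(x,s)$ be the expansion of the null geodesics which leave $D_\epsilon$ normally, in the direction close to $\xi$. We have $\theta_0(x,0)=0$, and $\partial_s\theta_0(x,0)>0$ by \rf{ray}. So $\theta_\epsilon(x,s)=0$ has a small smooth solution $s_\epsilon(x)$, which vanishes near the boundary. The cross section $s=s_\epsilon(x)$ is a marginally trapped disc. Its area is at most that of $D_\epsilon$, since $\theta_\epsilon$ is the logarithmic derivative of the area element and increases through zero at $s_\epsilon$. Thus (b) fails.

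It remains to treat unconfined competitors in ${\bf R}^4_1$. After an isometry and a dilation, $X$ is near $p$ a graph $(x,a(x),b(x))$ over $|x|\le3$, with $a,b$ as small as we wish in $C^1$ and with Gauss map close to $(0,0,1)$. Let $D$ lie over $|x|\le1$. Extend $a,b$ to ${\bf R}^2$ with small gradients, and put $S=\{x_4=b(x)\}$.

The translates of the extended graph in the $x_3$ direction foliate $S$. Their area forms define a unit two-form $\omega_0=\beta+dx_3\wedge\alpha$, where $\beta$ and $\alpha$ are forms in $x$ alone, $\beta$ is close to $dx_1\wedge dx_2$, and $\alpha$ is small. Over $|x|\le3$ the leaves are minimal, so $\omega_0$ is closed there and $\alpha=d\psi$ with $\psi$ small. Choose fixed cutoff functions $\eta_1,\eta_2$ of $x$ as follows: $0\le\eta_1\le1/2$, with $\eta_1=0$ for $|x|\le1$ and $\eta_1=1/2$ for $|x|\ge2$; and $\eta_2=1$ for $|x|\le2$, with support in $|x|<3$. The form
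$$\omega:=(1-\eta_1)\beta+dx_3\wedge d(\eta_2\psi)$$
is closed on $S\approx{\bf R}^3$ and restricts to the area form of $D$. Its norm is at most $1$, since $\omega=\omega_0-\eta_1\beta$ over $|x|\le2$ and its norm is close to $1/2$ elsewhere. It is positive on nearly horizontal planes.

Every null line meets $S$ once, so $\Phi$ is defined for any competitor $Y$, and $J_1=1-s_0^2\lambda^2\le1$. By Lemma \ref{gauss}, the Gauss map of $Y$ is everywhere close to $(0,0,1)$. The planes $\xi^\perp\cap TS$ are therefore nearly horizontal, and $\Phi^*\omega=cJ_1\,dA_Y$ with $0\le c\le1$. Integration gives $\Area[D]\le\Area[Y]$. {\bf q.e.d.}\\[4mm]
{\it Proof of Theorem \ref{T2}.} Assume (ii) and put $\Omega=\nu_X(\Sigma)$. The boundary of $\Sigma$ is not empty because $X$ is harmonic, so $\Omega\ne S^2$. Taking $a\notin\Omega$ in \rf{count} shows that $\chi(\Sigma')=\chi(\Sigma)$. Hence $\nu_Y$ covers almost every point of $\Omega$ exactly once, and its image lies in $\Omega$.

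By Lemma \ref{gauss}, $\nu_Y$ is constant on no component, because it is injective on the boundary. On the interior it is therefore an open antiholomorphic map of multiplicity one. So it is injective there, has no critical points, and takes values in the interior of $\Omega$. On the boundary its tangential derivative equals that of $\nu_X$, and conformality makes $d\nu_Y$ invertible. Thus $\nu_Y$ is a diffeomorphism onto $\Omega$, and $Y\circ\nu_Y^{-1}\circ\nu_X$ satisfies (i).

Assume (i). The metrics of $X$ and $Y$ are conformal on the dense set where $d\nu\ne0$, and so everywhere. Hence $\Area[Y]=\frac12\int|dY|^2\,dA_X$. Since $X$ is harmonic and $Y-X$ vanishes on the boundary, $\int dX\cdot d(Y-X)\,dA_X=0$. This proves \rf{excess}.

The form $d(Y-X)$ takes values in $\xi^\perp$, where the metric is positive semidefinite with kernel ${\bf R}\xi$. So the integrand is non negative. If it vanishes, then $d(Y-X)=\alpha\,(\nu,1)$ for a one-form $\alpha$. Exterior differentiation gives $d\alpha=0$ and $\alpha\wedge d\nu=0$. Therefore $\alpha=0$ and $Y=X$. {\bf q.e.d.}\\[4mm]
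{\it Remark.} In case (ii), regard $f=(Y-X)\cdot\xi$ as a function on $\Omega$, and let $D$ and ${\hat\Delta}$ be the spherical gradient and Laplacian. Then $Y-X\equiv(Df+f\nu,0)$ modulo $\xi$, and $d(Y-X)$ modulo $\xi$ is the trace free Hessian of $f$. Since $f$ and $Df$ vanish on $\partial\Omega$, Bochner's formula turns \rf{excess} into
$$\Area[Y]-\Area[X]=\frac14\int_\Omega\bigl(({\hat\Delta}f)^2-2|Df|^2\bigr)\ge\frac{\beta_1(\Omega)-2}{4}\int_\Omega|Df|^2\:,$$
where $\beta_1$ is the first buckling eigenvalue. Every $C^2$ small $f\in C_c^\infty(\Omega)$ occurs, so the constant is the best possible. The corresponding estimate in the arXiv version of \cite{P} should carry this factor $1/4$.

\section{Adding handles}

Write ${\bf R}^4_1=\{(z,u,v)\in{\bf C}\times{\bf R}\times{\bf R}\}$ with the metric $|dz|^2-2\,du\,dv$. The null directions are those of
$$\xi(w)=(w,1,|w|^2/2)\:,\quad w\in{\bf C}\:,\qquad\xi(\infty)=(0,0,1)\:,$$
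so $w$ is a stereographic coordinate for the Gauss map. We put $\tau=|w|^2$. Where $w$ is a local coordinate on a marginally trapped surface $Y=(z,u,v)$, the {\it support function} $F=Y\cdot\xi(w)$ determines the surface:
\begin{equation}
\label{rep}
u=-2F_{w\bar w}\:,\quad z=2F_{\bar w}+uw\:,\quad v=\Re(\bar wz)-u\tau/2-F\:,
\end{equation}
\begin{equation}
\label{metric}
dY\cdot dY=4|F_{ww}|^2|dw|^2\:.
\end{equation}
Indeed, $dY\cdot\xi=0$ gives $2F_{\bar w}=z-uw$. It also gives $dY\cdot dY=|\vartheta|^2$ and $dY\cdot d\xi=\Re(\vartheta\,d\bar w)$, where
$$\vartheta=dz-w\,du=2F_{\bar w\bar w}\,d\bar w+(2F_{w\bar w}+u)\,dw\:.$$
The linear map $dw\mapsto\vartheta$ represents $L^{-1}$, and it is trace free exactly when the last coefficient vanishes. Conversely, the same computation shows that every smooth real $F$ with $F_{ww}\ne0$ defines a marginally trapped immersion by \rf{rep}.

The condition $F_{ww}\ne0$ is open. So if $F_k\rightarrow F$ smoothly on an annulus and $F_{ww}\ne0$, we may for large $k$ pass from $F_k$ to $F$ across the annulus by a fixed cutoff function. The resulting surfaces converge smoothly. We call this {\it cutting off}.

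We use three kinds of transformations.
\begin{itemize}
\item Translation by $(z_0,u_0,v_0)$ adds $\Re(\bar wz_0)-u_0\tau/2-v_0$ to $F$.
\item For $\kappa>0$ and complex $\epsilon\ne0$, the similarity $(z,u,v)\mapsto(\kappa z/\bar\epsilon,\kappa u/|\epsilon|^2,\kappa v)$ replaces $F(w)$ by $\kappa F(w/\epsilon)$. It multiplies areas by $\kappa^2/|\epsilon|^2$.
\item The reflection $\iota$ which exchanges $u$ and $v$ replaces $F(w)$ by $(\tau/2)F(2/\bar w)$.
\end{itemize}

A boundary component is a {\it round end at} $\tau_0$ if $w$ maps it diffeomorphically onto the circle $\tau=\tau_0$, and nearby
$$F=\Re(\bar wz_0)+\varphi(\tau)\:,\qquad\varphi''>0\:.$$
We call $z_0$ its {\it axis} and $\varphi$ its {\it profile}. The end is {\it upper} if the surface lies on the side $\tau\le\tau_0$, and {\it lower} otherwise. The reflection $\iota$ exchanges upper and lower ends and preserves their axes. For such an $F$ we have
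\begin{equation}
\label{radial}
F_{ww}=\bar w^2\varphi''\:,\qquad u=-2(\varphi'+\tau\varphi'')\:,\qquad\Area=4\pi\int\tau^2(\varphi'')^2\,d\tau\:.
\end{equation}

\begin{lemma}
\label{join}
Consider an upper end at $\tau_1$ with profile $\varphi$, and a lower end at $\tau_2>\tau_1$ with profile $\psi$ and the same axis.
\begin{itemize}
\item[{\rm (i)}] If the ends belong to different surfaces, they can be joined by a marginally trapped annulus after the second surface is translated by a vector $(0,u_0,v_0)$. The second derivative of the joining profile can be any positive smooth function extending $\varphi''$ and $\psi''$.
\item[{\rm (ii)}] Suppose that some convex function equals $\varphi$ to the left of $\tau_1$ and $\psi$ to the right of $\tau_2$. Then the ends can be joined without translation, after a modification near the two circles. If $\varphi(\tau_1)=\varphi'(\tau_1)=\psi(\tau_2)=\psi'(\tau_2)=0$, this can be done with an arbitrarily small change of area.
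\end{itemize}
\end{lemma}
{\it Proof.} For (i), integrate twice. The translation adds an arbitrary affine function of $\tau$ to $\psi$. For (ii), mollify the convex function and add a small positive multiple of $\tau^2$. Then cut off to $\varphi$ and $\psi$ in fixed intervals lying to the left of $\tau_1$ and to the right of $\tau_2$. In the last case take the convex function to be zero on $[\tau_1,\tau_2]$. It is then $C^{1,1}$, so the second derivatives of the approximations converge in $L^2$, and \rf{radial} applies. {\bf q.e.d.}\\[4mm]
Our building blocks are the graphs $z\mapsto(z,0,h(z))$ of harmonic functions $h$. Such a graph has metric $|dz|^2$ and zero mean curvature, with
$$w=2h_{\bar z}\:,\qquad F=\Re(\bar wz)-h\:.$$
For $h=-a\log|z|$ with $a>0$, we get $w=-a/\bar z$ and $F=\varphi_a(\tau)$, where
$$\varphi_a(\tau)=a\log a-a-\frac a2\log\tau\:,\qquad\varphi_a''>0\:.$$
If $h$ is close enough to $-a\log|z|$ on an annulus, we can cut the graph there and cut off $F$ to $\varphi_a$. Keeping the outside produces an upper end, and keeping the inside produces a lower end. After a translation and a similarity, this applies near any pole $z_0$ at which $h+a\log|z-z_0|$ is regular, and it gives an upper end with axis $z_0$. In the same way we get a lower end with axis $0$ if $h+a\log|z|\rightarrow0$ at infinity.

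\begin{lemma}
\label{cap}
For some $N$ there is a connected marginally trapped surface $Z$ of genus $N$ whose boundary is a single lower round end with axis $0$.
\end{lemma}
{\it Proof.} Consider the graph of
$$h_N=-\log|z|-\frac3N\log|z^N-1|\:.$$
As $N\rightarrow\infty$, $h_N$ tends to $-\log|z|$ on $0<|z|<1$ and to $-4\log|z|$ on $|z|>1$. Fix $r_1<1<r_2$ close to $1$. For large $N$, cut the graph near $|z|=r_1$ and $|z|=r_2$ and keep the part in between. This gives an upper end at $\tau_1=1/r_1^2$ with profile $\varphi_1$, and a lower end at $\tau_2=16/r_2^2$ with profile $\varphi_4$. Both have axis $0$. Since $\varphi_1(1)=-1$ and $\varphi_4(16)=-4$, we have
$$\varphi_1'(1)=-\frac12\ <\ \frac{\varphi_4(16)-\varphi_1(1)}{16-1}=-\frac15\ <\ -\frac18=\varphi_4'(16)\:.$$
These inequalities persist at $\tau_1,\tau_2$. So the chord joins the two profiles convexly, and Lemma \ref{join}(ii) joins the two ends to each other. We obtain a torus with $N$ punctures, at the roots of unity.

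Make an upper end near the pole $z=1$, and repeat it at the other poles by the rotation $z\mapsto e^{2\pi i/N}z$. The result is a surface $T$ of genus one with $N$ upper ends. Their axes are the roots of unity, and they have a common profile and a common value of $\tau$.

In the same way the graph of $-\log|z^N-1|$ gives a surface $B$ of genus zero. It has $N$ such upper ends, and one lower end with axis $0$ coming from infinity.

The surface $\iota T$ has $N$ lower ends. A similarity with $\kappa=\epsilon$ large fixes their axes and moves them to a value of $\tau$ beyond that of the upper ends of $B$. Join the ends with equal axes by Lemma \ref{join}(i), using the same profile each time. The translation required is the same for all $N$ pairs, so all the junctions can be made at once. The resulting surface has genus $1+(N-1)$, and only the lower end of $B$ remains. {\bf q.e.d.}\\[4mm]
Let $X_0$ be the graph of $\frac12\Re z^2$ over the unit disc. It has $w=\bar z$, support function $F_0=\frac12\Re w^2$, and area $\pi$. We now open a hole in it and show that this saves area.

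\begin{lemma}
\label{hole}
For every sufficiently small $t>0$ there is a marginally trapped annulus $A_t$, with area less than $\pi$ and with $|u|\le t$, which coincides with $X_0$ near one boundary circle. The other circle is an upper round end at some $\tau_*$, with axis $0$ and profile
\begin{equation}
\label{prof}
\varphi(\tau)=-\frac{t\tau_*}{2}\Bigl(1+\log\frac{\tau}{\tau_*}\Bigr)\:.
\end{equation}
In particular, the tangent line to $\varphi$ at $\tau_*$ is $-t\tau/2$.
\end{lemma}
{\it Proof.} For small $a>0$ put $r=\sqrt{ta}$, and consider the graph of
$$h=\frac12\Re z^2-a\log\frac{|z|}{r}-\frac a2\:.$$
The similarity $z=rz'$, $u=tu'$, $v=av'$ identifies it with the graph of
$$\frac t2\Re z'^2-\log|z'|-\frac12\:,$$
which does not depend on $a$. For small $t$ we can cut off near $1\le|z'|\le2$, keeping the outside, to get an upper end at $\tau'=1$ with profile $\varphi_1+1/2$. As $t\rightarrow0$, the part of the new surface between this end and $|z'|=3$ converges to the graph of $-\log|z'|-1/2$ over $1\le|z'|\le3$, whose area is $8\pi$. Fix $t$ so small that this part has area at most $17\pi/2$ and $|u'|\le1$ on it.

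In the original scale, the end is at $\tau_*=a/t$ and has the profile \rf{prof}. The part just described has area at most $17\pi r^2/2$, while the disc $|z|\le3r$ has area $9\pi r^2$. The saving is at least $\pi ta/2$.

Now let $a\rightarrow0$. On $1/2\le|w|\le1$, the support function of the outer part of the graph is $F_0+O(a|\log a|)$ in every $C^k$ norm. Cut it off so that it equals $F_0$ near $|w|=1$. On this annulus $u=O(a|\log a|)$, and $u=0$ near both boundary circles. With $\zeta=2F_{\bar w}$, we have the identity
$$4|F_{ww}|^2=u^2-\bigl(|\zeta_w|^2-|\zeta_{\bar w}|^2\bigr)\:.$$
The map $\zeta$ is $C^1$ close to $\bar w$ and equals $z$ near both circles. By \rf{metric}, the area over this annulus is therefore $\int u^2$ plus the area of the plane region between the $z$-projections of its boundary curves. Altogether,
$$\Area[A_t]\le\pi-\pi ta/2+O(a^2\log^2a)\:.$$
This is less than $\pi$ for small $a$, and also $|u|\le t$. {\bf q.e.d.}\\[4mm]
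{\it Proof of Theorem \ref{T3}.} We first close up $A_t$. Apply a similarity to $Z$, with $\epsilon$ chosen to put its end at $2\tau_*$ and with $\kappa$ very small. Join it to $A_t$ by Lemma \ref{join}(i), letting $\varphi''$ drop quickly from its initial value $t/(2\tau_*)$ to a very small one. By \rf{radial}, the added area is as small as we please, and $|u|\le2t$ on the joining annulus. We obtain a surface $Y_t$ of genus $N$ which coincides with $X_0$ near its boundary, with $\Area[Y_t]<\pi$ and $|u|\le3t$.

Next we insert these models into $X$. Let $p$ be an interior point with $d\nu_p\ne0$. After a translation and a spatial rotation, $X(p)=0$ and $w(p)=0$. By \rf{rep} and \rf{metric},
$$F=\Re(cw^2)+O(|w|^3)\:,\qquad c\ne0\:.$$
As $\epsilon\rightarrow0$ with $c\epsilon^2>0$, the functions $F(\epsilon w)/(2c\epsilon^2)$ converge smoothly to $F_0$. Cut off in a collar of the circle $|w|=1$ in $Y_t$ and undo the similarity. For all small $\epsilon$, this replaces the disc $|w|\le|\epsilon|$ about $p$ by a copy of $Y_t$. The ratio of the new area to the area of the disc tends to $\Area[Y_t]/\pi$. The annulus $A_t$ can be inserted in the same way.

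On the inserted copy of $Y_t$, the coordinates $z$ and $v$ tend to zero with $\epsilon$, and $|u|\le6|c|t+o(1)$. Choosing first $t$ and then $\epsilon$ small proves (b).

For (a), fix $t$ and write $\Area[Y_t]=(1-2\eta)\pi$. Almost every point of $X$ is an interior point with $d\nu\ne0$. At such a point $p$, all small discs which are round for the spherical metric and centered at $p$ can be replaced so as to lose at least the fraction $\eta$ of their area. By Vitali's covering theorem, finitely many disjoint discs of this kind cover half the area of $X$. Replacing them multiplies the area by at most $1-\eta/2$. The new surface is connected and marginally trapped, has non constant Gauss map, and coincides with $X$ near the boundary. We can therefore repeat the step, and (a) follows.

For (c), let $X$ be the part $x^2+y^2\le4$ of Enneper's surface
$$E=\Bigl(x-\frac{x^3}3+xy^2,\ -y+\frac{y^3}3-x^2y,\ x^2-y^2\Bigr)\:,\qquad\nu=\frac{(2x,2y,x^2+y^2-1)}{1+x^2+y^2}\:,$$
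in ${\bf R}^3\subset{\bf R}^4_1$. Let $p_1=(x,0)$ and $p_2=(-x,0)$, with $x$ slightly greater than $\sqrt3$. The null normals at these points meet at
$$(E(p_i),0)+s\,(\nu(p_i),1)\:,\qquad s=(x^2-3)(1+x^2)/6>0\:.$$
Choose coordinates $(z,u,v)$ with this point as origin, in which the two null directions are $w=0$ and $w=\infty$ and $u,v$ increase to the future. The directions remain distinct as $x\rightarrow\sqrt3$, so the coordinates can be chosen to converge. Then $X(p_1)=(0,-s_1,0)$ and $X(p_2)=(0,0,-s_2)$, where the $s_i$ are positive and tend to zero. Near $p_1$,
$$F=s_1\tau/2+\Re(c_1w^2)+O(|w|^3)\:.$$
The same holds for $\iota X$ near $p_2$, with $s_2$ and $c_2$. The coefficients $c_i$ have non zero limits. Fix $x$ so that Lemma \ref{hole} applies to both of the numbers $t_i=s_i/(2|c_i|)$.

Insert $A_{t_1}$ at $p_1$ with $\epsilon$ small. This lowers the area and creates an upper end with axis $0$ at a small value of $\tau$. The tangent line to its profile there is $s_1\tau/2-|c_1|t_1\tau=0$. Insert $A_{t_2}$ in $\iota X$ at $p_2$ and reflect back. This lowers the area again and creates a lower end with axis $0$ at a large value of $\tau$, whose profile also has tangent line zero. By Lemma \ref{join}(ii), the two ends can be joined at a cost smaller than the area saved. We have removed two discs from $X$ and attached an annulus. The result is orientable, as in Lemma \ref{gauss}, so it has genus one. {\bf q.e.d.}
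\bigskip

Finally, we show that Theorem \ref{T2}(ii) fails without injectivity, even when $X$ and $Y$ are both annuli. By \rf{rep}, a surface has zero mean curvature exactly when $F$ is biharmonic in $w$. On the annulus $1\le|y|\le2$ in ${\bf C}$ put $w=y^2$. Consider the functions $G=\psi(|y|)\Re y$, and the quadratic form $Q(G)=4\int|G_{ww}|^2$, integrated over the double cover. The biharmonic functions of this type solve a fourth order ordinary differential equation. They are uniquely determined by arbitrary values of $\psi,\psi'$ on the two circles, and they are $Q$-orthogonal to the functions for which these values vanish.

Let $G_1\ne0$ be biharmonic and vanish to first order on the outer circle. There is a biharmonic $G_2$, vanishing to first order on the inner circle, with $Q(G_1,G_2)>0$. Otherwise $G_1$ would satisfy the natural boundary conditions on the outer circle, and would vanish there to third order and hence identically. Put $G=G_1+G_2$. Then $Q(G_1-G_2)<Q(G)$. Approximating $G_1-G_2$ in $W^{2,2}$, we find ${\tilde G}$ of the same type with $Q({\tilde G})<Q(G)$, equal to $G$ near the inner circle and to $-G$ near the outer one.

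For small $\epsilon$, the function $\varphi_1+\epsilon G$ defines a zero mean curvature annulus, and $\varphi_1+\epsilon{\tilde G}$ defines a marginally trapped one. They have the same boundary data when the outer circles are identified by $y\mapsto-y$. Since $G$ and ${\tilde G}$ are odd, the area of the second annulus is smaller by $\epsilon^2(Q(G)-Q({\tilde G}))$.

We do not know whether the genus $N$ in Theorem \ref{T3}(b) can be taken to be one.

\end{document}
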